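\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\nv}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title{Decoupling for quadratic forms via a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
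\subjclass[2020]{42B25 (Primary) 49Q22, 11L15 (Secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo, Oh, Zhang and Zorin-Kranich that determines the $\ell^qL^p$ decoupling exponents of every tuple of real quadratic forms. The argument is linear: it uses no multilinear Kakeya or Brascamp--Lieb inequality and no earlier decoupling theorem. Their place is taken by a weighted $L^2$ estimate, which is read off from the Hessian of a Brenier potential.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $d,n\ge1$ and put $m=d+n$. Let $\bq:\R^d\to\R^n$ be a map whose components are quadratic forms, and let $S_\bq\subset\R^m$ be its graph over $[0,1]^d$. To a cube $\Box\subset\R^d$ of side length $l(\Box)$ we attach the region
\begin{equation}\label{eq:U}
\calU_\Box=\calU_\Box(\bq):=\{(\xi,\eta)\in\R^d\times\R^n:\ \xi\in3\Box,\ |\eta-\bq(\xi)|\le l(\Box)^2\},
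\end{equation}
where $3\Box$ is the closed concentric cube of side length $3l(\Box)$. For dyadic $\delta\le1$, write $\calP(\delta)$ for the set of dyadic subcubes of $[0,1]^d$ of side length $\delta$. The decoupling constant $\Dec_{q,p}(\bq,\delta)$ is the best constant in
\begin{equation}\label{eq:dec}
\Big\|\sum_{\Box\in\calP(\delta)}f_\Box\Big\|_p\le \Dec_{q,p}(\bq,\delta)\Big(\sum_{\Box\in\calP(\delta)}\norm{f_\Box}_p^q\Big)^{1/q},
\end{equation}
where $f_\Box\in L^p(\R^m)$ and $\supp\widehat{f_\Box}\subset\calU_\Box$. It lies between $1$ and $\delta^{-d}$. The decoupling exponent $\Gamma_{q,p}(\bq)$ is the least $\Gamma$ with $\Dec_{q,p}(\bq,\delta)\lesssim_\epsilon\delta^{-\Gamma-\epsilon}$ for all $\epsilon>0$. It does not change if \eqref{eq:U} is replaced by the parallelepipeds used in \cite{GOZZK}; see the end of this section.

We begin with some history. Bourgain and Demeter \cite{BD15,BD17} found the exponents of elliptic and hyperbolic paraboloids by combining the multilinear estimates of Bennett, Carbery and Tao \cite{BCT} with the broad--narrow analysis of Bourgain and Guth \cite{BG}. Various surfaces of higher codimension were treated next, for instance in \cite{Oh,GZK,GORYZK}. Guo, Oh, Zhang and Zorin-Kranich \cite{GOZZK} then settled the problem for all $\bq$. For curves there are now other routes to decoupling, such as the bilinear arguments of \cite{Li,GLYZK} and the high-low method of \cite{GMW}. For general $\bq$, the only proof we are aware of is the original one.

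To state the result, let $0\le d'\le d$ and $0\le n'\le n$. Following \cite{GOZZK}, let $\nv_{d',n'}(\bq)$ be the least number of the coordinates $\xi_1,\dots,\xi_d$ on which $M'\bq(M\xi)$ depends, as $M\in\R^{d\times d}$ runs over matrices of rank $d'$ and $M'\in\R^{n\times n}$ over matrices of rank $n'$.

\begin{theorem}[{\cite[Theorem 1.1]{GOZZK}}]\label{thm:main}
If $2\le q\le p<\infty$, then
\begin{equation}\label{eq:main}
\Gamma_{q,p}(\bq)=\max_{0\le d'\le d}\ \max_{0\le n'\le n}\Big(d'\big(1-\tfrac1p-\tfrac1q\big)-\nv_{d',n'}(\bq)\big(\tfrac12-\tfrac1p\big)-\tfrac{2(n-n')}p\Big).
\end{equation}
If $2\le p<q\le\infty$, then
\begin{equation}\label{eq:main2}
\Gamma_{q,p}(\bq)=\Gamma_{p,p}(\bq)+d\big(\tfrac1p-\tfrac1q\big).
\end{equation}
\end{theorem}

We will use a coordinate-free form of \eqref{eq:main}. Let $\bq(\xi,\xi')$ be the symmetric bilinear map with $\bq(\xi,\xi)=\bq(\xi)$. For subspaces $H,U\le\R^d$, let $\bq(H,U)\le\R^n$ be the span of its values on $H\times U$.

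\begin{lemma}\label{lem:formula}
For $p\ge2$, the right-hand side of \eqref{eq:main} equals
\begin{equation}\label{eq:gamma}
\gamma_{q,p}(\bq):=\max_{U\le H\le\R^d}\Big(\big(\tfrac12-\tfrac1q\big)\dim H+\big(\tfrac12-\tfrac1p\big)\dim U-\tfrac2p\dim\bq(H,U)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $M'$ and the image $H$ of $M$. The map $M'\bq(M\xi)$ is independent of $\xi_i$ exactly when the $i$-th column of $M$ lies in the largest subspace $U\le H$ with $\bq(H,U)\le\ker M'$. The columns of $M$ may be any $d$ vectors spanning $H$, so the least number of them outside $U$ is $d'-\dim U$. Hence
\[
d'-\nv_{d',n'}(\bq)=\max\{\dim U:\ U\le H,\ \dim H=d',\ \dim\bq(H,U)\le n-n'\}.
\]
Substituting this in \eqref{eq:main} gives \eqref{eq:gamma}.
\end{proof}

Here is the idea of our proof of the upper bound. Let $f=\sum f_\Box$, and take a spatial cube of side length $R^2$. We average $|f|^p$ over its subcubes $B$ of side length $R$, and transport the resulting density to the uniform one by the gradient of a convex function. The Hessian of this function gives a positive matrix $A_B$ for each $B$, and $\det A_B$ dominates the density. Now restrict $A_B$ to the normal space of $S_\bq$ at $\xi$. The determinant of the restriction has bounded averages along all translates of this space, because a convex function remains convex on every plane. This determinant is also a polynomial in $\xi$, whose size is bounded below in terms of $\det A_B$. The two facts give a weighted $L^2$ estimate for each frequency cube on which the polynomial is not exceptionally small. The remaining frequencies lie in a sublevel set of the polynomial, and induction on $d$ disposes of them.

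Let us compare this with \cite{GOZZK}. That proof imports the Kakeya--Brascamp--Lieb inequality of \cite{ZK}, Maldague's regularized Brascamp--Lieb inequalities \cite{Mal}, and the decoupling near algebraic varieties of \cite{GZK}. It then selects transverse families of cubes by a stopping-time algorithm, reduces to a multilinear decoupling constant, and estimates that constant by iteration. The proof below needs none of the three imported results, no transverse families and no multilinear constant. It also avoids the dyadic pigeonholing for $q<p$ and the separate stability theorem for decoupling constants. Beyond elementary analysis, its only input is the textbook theorem of Brenier and McCann, stated as Theorem~\ref{thm:BM}.

Several ideas are inherited. The passage from scale $R$ to scale $R^2$, through an exponent between $2$ and $p$, is the iteration of \cite{BD15,BDG} with the exponents of \cite{GOZZK}. Splitting off a lower dimensional part goes back to \cite{BG}. Lemma~\ref{lem:sublevel} is a weak version of the results of \cite{Oh} and \cite[Section 2.1]{GZK}, and uses their ideas; since any power saving suffices for us, no iteration is needed in its proof. The rank argument in Lemma~\ref{lem:algebra} is a form of a lemma of Flanders \cite{Fla}, which also underlies \cite[Section 4.2]{GOZZK}. The example in Section~\ref{sec:lower} is essentially that of \cite[Section 6]{GOZZK}, and Section~\ref{sec:qp} adapts their device of superposing distant copies.

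The convex potential has precedents as well. It plays the role of the polynomial of large visibility in Guth's proof of the endpoint multilinear Kakeya inequality \cite{Guth}; see also \cite{CV,Zhang}. Barthe \cite{Bar} used Brenier maps to prove Brascamp--Lieb inequalities, and Serre \cite{Ser} used them to extend the Loomis--Whitney--Gagliardo inequality to divergence-free positive tensors. Lemma~\ref{lem:potential} is closest in spirit to Serre's argument. A quaternionic Monge--Amp\`ere potential appears in Wang's account \cite{Wang} of recent work of OpenAI on local smoothing.

\subsection*{Organization of the paper}
Section~\ref{sec:trans} contains the weighted $L^2$ estimate. Section~\ref{sec:ind} iterates it and proves the upper bound in \eqref{eq:main}. The matching lower bound is in Section~\ref{sec:lower}, and \eqref{eq:main2} is proved in Section~\ref{sec:qp}.

\subsection*{Notation}
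The tuple $\bq$ will range over a compact set $\calQ$ of $n$-tuples of forms. Implicit constants may depend on $d,n,p,q,\calQ$ and on any displayed subscripts. Dyadic cubes are half-open. For a polynomial $P$ on $\R^d$ we put $\norm P=\sup_{[0,1]^d}|P|$. The transpose of a matrix $L$ is $L^*$, and $e(t)=e^{2\pi it}$. Given functions $f_\Box$ as in \eqref{eq:dec} and a larger dyadic cube $J$, we write $f_J=\sum_{\Box\subset J}f_\Box$.

Since $\bq$ is Lipschitz on bounded sets, there is $c_0\in(0,1/2]$ such that, for dyadic cubes $\Box\subsetneq J\subset[-1,1]^d$,
\begin{equation}\label{eq:slack}
\text{the $2c_0\,l(J)^2$-neighborhood of $\calU_\Box$ is contained in $\calU_J$.}
\end{equation}
Fix a Schwartz function $\psi$ on $\R^m$ with $|\psi|\ge1$ on $[-1,1]^m$ and with Fourier support in the ball of radius $c_0$ about the origin. For a cube $B\subset\R^m$ with center $z_B$, put $\psi_B(z)=\psi((z-z_B)/l(B))$.

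For $J=v+[0,\sigma)^d$, the affine map
\[
\calA_J(\xi,\eta)=\big(v+\sigma\xi,\ \bq(v)+2\sigma\bq(v,\xi)+\sigma^2\eta\big)
\]
multiplies $\eta-\bq(\xi)$ by $\sigma^2$, so it takes $\calU_\Box$ to $\calU_{v+\sigma\Box}$. Affine changes of the frequency variables do not affect decoupling inequalities. Therefore
\begin{equation}\label{eq:rescale}
\norm{f_J}_p\le\Dec_{q,p}(\bq,\delta/\sigma)\Big(\sum_{\Box\subset J}\norm{f_\Box}_p^q\Big)^{1/q},\qquad J\in\calP(\sigma),\ \sigma\ge\delta.
\end{equation}

Both \eqref{eq:U} and the regions of \cite{GOZZK} have the form $\calA_\Box\calU$ for a bounded neighborhood $\calU$ of $S_\bq$. Let $\calU'$ be another such neighborhood and $C$ a large dyadic number. If $\Box\subset J$ and $l(J)=Cl(\Box)$, then $\calA_J^{-1}\calA_\Box\calU$ lies within $O(1/C)$ of $S_\bq$, so $\calA_\Box\calU\subset\calA_J\calU'$. Thus the decoupling constant for $\calU$ at scale $\delta$ is at most $C^d$ times the one for $\calU'$ at scale $C\delta$, and the exponents agree.

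\section{Transversality}\label{sec:trans}

Let $2\le p<\infty$ and put
\[
a=\tfrac12-\tfrac1p,\qquad b=\tfrac12+\tfrac1p .
\]
In this section $\kappa$ is a number such that
\begin{equation}\label{eq:kappa}
a\dim U-\tfrac2p\dim\bq(\R^d,U)\le\kappa\qquad\text{for all $\bq\in\calQ$ and $U\le\R^d$.}
\end{equation}
Taking $U=0$ shows that $\kappa\ge0$.

\subsection{A convex potential}
The distributional Hessian of a convex function $\phi$ is a measure with values in the positive semidefinite matrices. We denote the density of its absolutely continuous part by $\nabla^2_{\mathrm{ac}}\phi$.

\begin{theorem}[Brenier \cite{Bre}, McCann \cite{McC}]\label{thm:BM}
Let $w$ be a positive probability density on $(0,1)^m$. There is a convex function $\phi$ on $(0,1)^m$ such that, almost everywhere, $\nabla\phi\in[0,1]^m$ and $\det\nabla^2_{\mathrm{ac}}\phi=w$.
\end{theorem}

Here $\nabla\phi$ is the Brenier map from $w$ to the uniform density on the cube, and the identity is its Jacobian equation; see \cite[Chapters 2 and 4]{Vil}. Taking the supremum of its tangent affine functions, we extend $\phi$ to a convex function on $\R^m$ with Lipschitz constant at most $\sqrt m$.

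\begin{lemma}\label{lem:potential}
Let $R\ge1$ be a dyadic integer. Partition a dyadic cube $B'\subset\R^m$ of side length $R^2$ into dyadic cubes $B$ of side length $R$, and let $w_B>0$ be numbers with average $1$. Then there are symmetric $m\times m$ matrices $A_B$ with
\begin{equation}\label{eq:A1}
A_B\ge\Id,\qquad\norm{A_B}_\op\lesssim R,\qquad\det A_B\ge w_B,
\end{equation}
such that, for every $z\in\R^m$ and every injective linear map $L:\R^n\to\R^m$,
\begin{equation}\label{eq:A2}
\int_{\R^n}\sum_B\det(L^*A_BL)\,\one_B(z+Ly)\,dy\lesssim\norm L_\op^nR^{2n}.
\end{equation}
\end{lemma}

\begin{proof}
Translate and dilate so that $B'=[0,1)^m$. The cubes $B$ now have side length $1/R$, and we must prove \eqref{eq:A2} without the factor $R^{2n}$. Apply Theorem~\ref{thm:BM} to $w=\sum_Bw_B\one_B$ and set
\[
A_B=\Id+\frac1{|B|}\int_B\nabla^2_{\mathrm{ac}}\phi .
\]
The function $\det^{1/m}$ is increasing and concave on positive semidefinite matrices, so $\det A_B\ge w_B$ by Jensen's inequality.

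Fix a nonnegative $\chi\in C_c^\infty(\R^m)$ with $\chi\ge1$ on $[-1,1]^m$. Put $\chi_R=R^m\chi(R\,\cdot)$ and
\[
\Phi(z)=\tfrac12|z|^2+\phi*\chi_R(z).
\]
This function is smooth and strictly convex. Since $\nabla\phi$ is bounded, we have $|\nabla\Phi|\lesssim1$ and $\norm{\nabla^2\Phi}_\op\lesssim R$ on $B'$. For $z\in B$ we have $\chi_R(z-\cdot)\ge|B|^{-1}\one_B$, and hence $\nabla^2\Phi(z)\ge A_B$. This completes the proof of \eqref{eq:A1}.

The map $y\mapsto L^*\nabla\Phi(z+Ly)$ is injective, being the gradient of a strictly convex function. Where $z+Ly\in B$, its Jacobian $\det(L^*\nabla^2\Phi(z+Ly)L)$ is at least $\det(L^*A_BL)$. So the integral in \eqref{eq:A2} is at most the volume of the image of $\{y:z+Ly\in B'\}$. That image lies in a ball of radius $O(\norm L_\op)$.
\end{proof}

\subsection{Normal spaces of quadratic surfaces}
For $\xi\in\R^d$, define
\[
\pi_\xi:\R^d\times\R^n\to\R^n,\qquad\pi_\xi(u,\eta)=\eta-2\bq(\xi,u).
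\]
The kernel of $\pi_\xi$ is the tangent space to the graph of $\bq$ at $\xi$, and $\pi_\xi^*$ parametrizes the normal space. For a positive definite $m\times m$ matrix $A$, the function
\[
\Delta_A(\xi):=\det(\pi_\xi A\pi_\xi^*)
\]
is a positive polynomial of degree at most $2n$. The next lemma is the point at which the formula \eqref{eq:gamma} enters the upper bound.

\begin{lemma}\label{lem:algebra}
For every $\bq\in\calQ$ and every symmetric matrix $A\ge\Id$,
\[
(\det A)^a\lesssim\norm A_\op^\kappa\,\norm{\Delta_A}^b .
\]
\end{lemma}

\begin{proof}
Call a set $I\subset\{1,\dots,m\}$ with $n$ elements \emph{admissible} if
\[
aj-b\,|I\cap[1,j]|\le\kappa\qquad\text{for }1\le j\le m.
\]
Given an orthonormal basis $e_1,\dots,e_m$ of $\R^m$, let $F_I(\xi)=\det(\pi_\xi e_i)_{i\in I}$. We first show that $F_I\not\equiv0$ for some admissible $I$.

Let $V_j$ be the span of $e_1,\dots,e_j$. For each $j$, the dimension of $\pi_\xi V_j$ is maximal for all $\xi$ outside the zero set of a nonzero polynomial. Choose $\xi\in\R^d$ for which all the numbers $r_j=\dim\pi_\xi V_j$ are maximal, and let $I=\{j:r_j>r_{j-1}\}$, where $r_0=0$. Then $|I\cap[1,j]|=r_j$. Since $\pi_\xi$ is onto, $|I|=n$ and $F_I(\xi)\ne0$.

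To check admissibility, fix $j$, write $r=r_j$, and choose $v_1,\dots,v_r\in V_j$ whose images form a basis of $\pi_\xi V_j$. The space $V_j\cap\ker\pi_\xi$ projects injectively onto a subspace $U\le\R^d$ of dimension $j-r$. Let $v=(u,\eta)\in V_j\cap\ker\pi_\xi$ and $h\in\R^d$. By the maximality of $r$, for every $\tau\neq0$ the $r+1$ vectors
\[
\pi_{\xi+\tau h}v_1,\ \dots,\ \pi_{\xi+\tau h}v_r,\qquad \bq(h,u)=-\frac1{2\tau}\,\pi_{\xi+\tau h}v
\]
are linearly dependent. Letting $\tau\to0$, we find that $\bq(h,u)\in\pi_\xi V_j$. Thus $\dim\bq(\R^d,U)\le r$, and \eqref{eq:kappa} gives $aj-br=a(j-r)-2r/p\le\kappa$. So $I$ is admissible.

It follows that the maximum of $\norm{F_I}$ over admissible $I$ is a positive continuous function on the compact set $\calQ\times O(m)$. It is therefore $\gtrsim1$. Now let $(e_i)$ be an eigenbasis of $A$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_m\ge\lambda_{m+1}:=1$, and take an admissible $I$ with $\norm{F_I}\gtrsim1$. The Cauchy--Binet formula gives $\Delta_A\ge F_I^2\prod_{i\in I}\lambda_i$. Hence
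\[
\frac{(\det A)^a}{\norm{\Delta_A}^b}\lesssim\prod_{j=1}^m\lambda_j^{a-b\one_I(j)}=\prod_{j=1}^m\Big(\frac{\lambda_j}{\lambda_{j+1}}\Big)^{aj-b|I\cap[1,j]|}\le\lambda_1^\kappa .\qedhere
\]
\end{proof}

\subsection{Linear ball inflation}
In the following estimate the polynomials $P_B$ depend on the weight, but not on $J$ or $g$.

\begin{proposition}\label{prop:inflation}
Let $\bq\in\calQ$, and let $R$, $B'$ and $(w_B)$ be as in Lemma~\ref{lem:potential}. There are nonnegative polynomials $P_B$ of degree at most $2n$, with $\norm{P_B}=1$, such that
\begin{equation}\label{eq:inflation}
\sum_Bw_B^{2a}P_B(\xi)\,\norm{\psi_Bg}_2^2\lesssim R^\kappa|B'|^a\,\norm g_2\norm g_p
\end{equation}
whenever $\xi\in J\in\calP(1/R)$ and $g$ is a Schwartz function with $\supp\widehat g\subset\calU_J$.
\end{proposition}

\begin{proof}
Take $A_B$ from Lemma~\ref{lem:potential}, and put $\Delta_B=\Delta_{A_B}$ and $P_B=\Delta_B/\norm{\Delta_B}$. By \eqref{eq:A1} and Lemma~\ref{lem:algebra}, $w_B^a\lesssim R^\kappa\norm{\Delta_B}^b$. Since $P_B(\xi)\le P_B(\xi)^b$, we get
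\begin{equation}\label{eq:pointwise}
w_B^{a}P_B(\xi)\lesssim R^\kappa\Delta_B(\xi)^b .
\end{equation}

Let $\omega=\sum_B\Delta_B(\xi)|\psi_B|^2$. We have $|\psi_B|^2\lesssim\sum_{v\in\Z^m}(1+|v|)^{-m-1}\one_{B+Rv}$, so \eqref{eq:A2} with $L=\pi_\xi^*$ gives
\[
\int_{\R^n}\omega(z+\pi_\xi^*y)\,dy\lesssim R^{2n}\qquad\text{for every }z\in\R^m .
\]
For $(\zeta,\eta)\in\calU_J$ we have
\[
\pi_\xi(\zeta,\eta)=\eta-\bq(\zeta)+\bq(\zeta-\xi)-\bq(\xi)=-\bq(\xi)+O(R^{-2}).
\]
Thus $y\mapsto g(z+\pi_\xi^*y)$ has Fourier support in a ball of radius $O(R^{-2})$. With $t=2/b$, Bernstein's inequality gives
\[
\sup_y|g(z+\pi_\xi^*y)|^t\lesssim R^{-2n}\int_{\R^n}|g(z+\pi_\xi^*y)|^t\,dy .
\]
We multiply this by the bound for $\omega$ and integrate over $z\in\R^d\times\{0\}$. The map $(z,y)\mapsto z+\pi_\xi^*y$ is a linear bijection onto $\R^m$ with determinant $1$, so
\begin{equation}\label{eq:omega}
\int\omega|g|^t\lesssim\int|g|^t .
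\end{equation}

By \eqref{eq:pointwise}, H\"older's inequality with $a+b=1$, and \eqref{eq:omega}, the left-hand side of \eqref{eq:inflation} is at most a constant times
\[
R^\kappa\sum_B\int w_B^a\big(\Delta_B(\xi)|g|^t\big)^b|\psi_B|^2
\le R^\kappa\Big(\sum_Bw_B\norm{\psi_B}_2^2\Big)^a\Big(\int\omega|g|^t\Big)^b
\lesssim R^\kappa|B'|^a\norm g_t^2 .
\]
Finally, $\norm g_t^2\le\norm g_2\norm g_p$ because $2/t=1/2+1/p$.
\end{proof}

\section{Induction on scales}\label{sec:ind}

We prove the upper bound for compact families, since this makes the induction hypothesis uniform over hyperplanes. The case of a single tuple, together with Lemma~\ref{lem:formula}, gives the upper bound in \eqref{eq:main}.

\begin{theorem}\label{thm:upper}
Let $2\le q\le p<\infty$. Let $\calQ$ be a nonempty compact set of $n$-tuples of quadratic forms in $d\ge0$ variables, and let $\gamma=\max_{\bq\in\calQ}\gamma_{q,p}(\bq)$. Then, for every $\epsilon>0$,
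\[
D(\delta):=\sup_{\bq\in\calQ}\Dec_{q,p}(\bq,\delta)\lesssim_\epsilon\delta^{-\gamma-\epsilon}.
\]
\end{theorem}

The maximum exists because $\gamma_{q,p}$ takes finitely many values, and $\gamma\ge0$. We argue by induction on $d$. For $d=0$ there is only one cube and $D(\delta)=1$. Let $d\ge1$, and assume the theorem in $d-1$ variables.

Let $\Gamma\le d$ be the least number such that $D(\delta)\lesssim_\epsilon\delta^{-\Gamma-\epsilon}$ for all $\epsilon>0$. For the rest of this section we suppose that $\Gamma>\gamma$, and we seek a contradiction. Put
\[
c=\tfrac12\,8^{-2n}(\Gamma-\gamma)>0,\qquad\kappa=\gamma-d\big(\tfrac12-\tfrac1q\big).
\]
Taking $H=\R^d$ in \eqref{eq:gamma} shows that \eqref{eq:kappa} holds. The letter $K$ denotes a sufficiently large integer power of $2^{8^{2n}}$. No implicit constant depends on $K$.

\subsection{Lower dimensional contributions}

\begin{lemma}\label{lem:sublevel}
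Let $\bq\in\calQ$, and let $P$ be a real polynomial of degree at most $2n$ with $\norm P=1$. Let $\calW\subset\calP(1/K)$, and suppose that each $W\in\calW$ contains a point $\xi_W$ with $|P(\xi_W)|\le1/K$. If $\supp\widehat{f_W}\subset\calU_W$ for each $W$, then
\[
\Big\|\sum_{W\in\calW}f_W\Big\|_p\lesssim K^{\Gamma-c}\Big(\sum_{W\in\calW}\norm{f_W}_p^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
The numbers $s_j=K^{-8^{-j}}$, $0\le j\le2n$, are small and dyadic. All derivatives of $P$ are $O(1)$ on $[0,1]^d$. By Taylor's formula, at each point of this cube some derivative of order between $0$ and $2n$ has size $\gtrsim1$. So for each $W\in\calW$ there is a least $j\le2n$ such that some partial derivative of order $j$ exceeds $s_j$ in absolute value at $\xi_W$. By hypothesis $j\ge1$. With $s=s_j$, some partial derivative $G$ of $P$ of order $j-1$ therefore satisfies
\begin{equation}\label{eq:G}
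|G(\xi_W)|\le s^8,\qquad|\nabla G(\xi_W)|\ge s .
\end{equation}
After splitting $\calW$ into $O(1)$ parts, we may assume that $s$ and $G$ do not depend on $W$. Note that $1/K\le s^8$.

For a dyadic cube $I$, let $f_I$ be the sum of the $f_W$ with $W\in\calW$ and $W\subset I$. We claim that, for $I\in\calP(s^4)$,
\begin{equation}\label{eq:flat}
\norm{f_I}_p\lesssim_\epsilon s^{-\gamma-\epsilon}\Big(\sum_{J\in\calP(s^5),\,J\subset I}\norm{f_J}_p^q\Big)^{1/q}.
\end{equation}
Granting this, we decouple to scale $s^4$ by \eqref{eq:dec}, then to scale $s^5$ by \eqref{eq:flat}, and then to scale $1/K$ by \eqref{eq:rescale}. The total cost is
\[
\lesssim_\epsilon s^{-4(\Gamma+\epsilon)}\,s^{-\gamma-\epsilon}\,(Ks^5)^{\Gamma+\epsilon}=K^{\Gamma+\epsilon}s^{\Gamma-\gamma}\le K^{\Gamma+\epsilon-2c},
\]
and the lemma follows with $\epsilon=c$.

To prove \eqref{eq:flat}, let $W_0,W\in\calW$ be contained in $I$. Taylor's formula and \eqref{eq:G} give $|\nabla G(\xi_{W_0})\cdot(\xi_W-\xi_{W_0})|\lesssim s^8$. So all the corresponding cubes $3W$ lie within $O(s^7)$ of one affine hyperplane through $\xi_{W_0}$. Rescale $I$ to the unit cube by $\calA_I^{-1}$. The cubes $W$ now have side length at most $s^4$, the cubes $J$ have side length $s$, and the distance to the hyperplane is $O(s^3)$.

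Suppose, for notational convenience, that the last coordinate of the normal to the hyperplane is the largest in absolute value, and write $\xi=(\xi',\xi_d)$. The hyperplane is then $\{\xi_0+M\xi':\xi'\in\R^{d-1}\}$, where $\xi_0'=0$, $|\xi_0|\lesssim1$ and $M\xi'=(\xi',v\cdot\xi')$ with $v\in[-1,1]^{d-1}$. As $\bq$, $v$ and the distinguished coordinate vary, the tuples $\bq\circ M$ form a fixed compact set. Since $M$ is injective, \eqref{eq:gamma} shows that $\gamma_{q,p}(\bq\circ M)\le\gamma$. The induction hypothesis thus gives $\Dec_{q,p}(\bq\circ M,s)\lesssim_\epsilon s^{-\gamma-\epsilon}$, uniformly.

Replace the frequency variable $\eta$ by $\tilde\eta=\eta-2\bq(\xi_0,\xi)+\bq(\xi_0)$. On $\calU_W$ we have
\[
\tilde\eta=\bq(\xi-\xi_0)+\eta-\bq(\xi)=\bq(M\xi')+O(s^3).
\]
As $s$ is small, $(\xi',\tilde\eta)\in\calU_{J'}(\bq\circ M)$, where $J'\subset[0,1]^{d-1}$ is the dyadic cube of side length $s$ below $W$. We may therefore apply decoupling for $\bq\circ M$ at scale $s$ with the spatial variable $x_d$ frozen. Taking the $L^p$ norm in $x_d$ and using Minkowski's inequality, which applies since $q\le p$, we decouple $f_I$ into the columns above the cubes $J'$. Each column contains only $O(1)$ cubes $J$ with $f_J\ne0$. This proves \eqref{eq:flat}.
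\end{proof}

\subsection{The recursive inequality}

\begin{proposition}\label{prop:recursion}
Let $N\ge2$. For $1\le k\le N$ put $R_k=K^{2^k}$. Let $\theta_k=2^{-k}$ for $k<N$ and $\theta_N=2^{1-N}$. Then, for dyadic $\delta<1/R_N$,
\begin{equation}\label{eq:recursion}
D(\delta)\lesssim_N K^{\Gamma-c}D(K\delta)+K^{m+1}\prod_{k=1}^N\big(R_k^\gamma D(R_k\delta)\big)^{\theta_k}.
\end{equation}
\end{proposition}

\begin{proof}
Implicit constants in this proof may depend on $N$. Let $\bq\in\calQ$ and let $f=\sum_{\Box\in\calP(\delta)}f_\Box\ne0$, normalized so that $\sum_\Box\norm{f_\Box}_p^q=1$. We must bound $\norm f_p$. Put $E_k=R_k^\gamma D(R_k\delta)$. By H\"older's inequality and \eqref{eq:rescale},
\begin{equation}\label{eq:E}
R_k^\kappa\Big(\sum_{J\in\calP(1/R_k)}\norm{f_J}_p^2\Big)^{1/2}\le E_k .
\end{equation}

\emph{Weights and good cubes.}
Let $\calB_k$ be the set of dyadic cubes of side length $R_k$ in $\R^m$. For $B\in\calB_k$ put
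\[
u_B=\frac1{|B|}\int_B\frac{|f|^p}{\norm f_p^p}.
\]
These numbers are positive because $f$ is real analytic. Since $\sum_{B\in\calB_k}u_B|B|=1$ and $2a+2/p=1$, H\"older's inequality gives, for any numbers $t_B\ge0$,
\begin{equation}\label{eq:holder}
\sum_{B\in\calB_k}(u_B|B|)^{2a}\,t_B^2\le\Big(\sum_{B\in\calB_k}t_B^p\Big)^{2/p}.
\end{equation}
For $k<N$ and $B\in\calB_k$, let $B'\in\calB_{k+1}$ be the cube containing $B$. Apply Proposition~\ref{prop:inflation} in each $B'$, with $R=R_k$ and $w_B=u_B/u_{B'}$. This produces a polynomial $P_B$ for each $B\in\calB_1\cup\dots\cup\calB_{N-1}$.

We define good cubes and cutoffs by descending recursion on $k$. If $B\in\calB_N$, every $W\in\calP(1/K)$ is \emph{good for $B$}, and $\Psi_B=\psi_B$. If $B\in\calB_k$ with $k<N$, then $W$ is good for $B$ when it is good for $B'$ and $P_B>1/K$ on $W$; and $\Psi_B=\psi_B\Psi_{B'}$. A dyadic subcube of $W$ is called good for $B$ exactly when $W$ is.

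For $B\in\calB_k$ we have $\one_B\le|\Psi_B|\lesssim|\psi_B|$, and $\widehat{\Psi_B}$ is supported in the ball of radius $2c_0/R_k$ about the origin. Hence the functions $\Psi_Bf_J$, $J\in\calP(1/R_k)$, have boundedly overlapping Fourier supports. For any set $\mathcal J\subset\calP(1/R_k)$, Plancherel's theorem gives
\begin{equation}\label{eq:orth}
\Big\|\sum_{J\in\mathcal J}\Psi_Bf_J\Big\|_2^2\lesssim\sum_{J\in\mathcal J}\norm{\Psi_Bf_J}_2^2 .
\end{equation}
Define $S_k\ge0$ by
\[
S_k^2=\sum_{B\in\calB_k}u_B^{2a}\sum_{\substack{J\in\calP(1/R_k)\\ J\text{ good for }B}}\norm{\Psi_Bf_J}_2^2 .
\]
We will show that
\begin{align}
\norm f_p&\lesssim K^{\Gamma-c}D(K\delta)+K^mS_1,\label{eq:first}\\
S_k&\lesssim(KE_k)^{1/2}S_{k+1}^{1/2}\qquad(1\le k<N),\label{eq:step}\\
S_N&\lesssim E_N.\label{eq:last}
\end{align}
The last two estimates give $S_1\lesssim K\prod_kE_k^{\theta_k}$, so that \eqref{eq:recursion} follows from the first.

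\emph{Proof of \eqref{eq:first}.}
For $B\in\calB_1$ write $f=g_B+h_B$, where $g_B$ is the sum of the $f_W$ over the cubes $W\in\calP(1/K)$ that are good for $B$. By the definition of $u_B$, the triangle inequality and \eqref{eq:holder},
\begin{align*}
\norm f_p&=\Big(\sum_{B\in\calB_1}(u_B|B|)^{2a}\norm f_{L^p(B)}^2\Big)^{1/2}\\
&\le\Big(\sum_{B\in\calB_1}(u_B|B|)^{2a}\norm{\Psi_Bg_B}_p^2\Big)^{1/2}+\Big(\sum_{B\in\calB_1}\norm{\psi_Bh_B}_p^p\Big)^{1/p}.
\end{align*}
The function $\Psi_Bg_B$ has Fourier support in a ball of radius $O(1)$, so $\norm{\Psi_Bg_B}_p\lesssim\norm{\Psi_Bg_B}_2$. By \eqref{eq:orth} and $|B|^a\le K^m$, the first term is $\lesssim K^mS_1$.

For the second term, note that $\psi_Bf_W$ has Fourier support in $\calU_W$, by \eqref{eq:slack} and $l(B)=K^2$. If $W$ is not good for $B$, then one of the $N-1$ polynomials attached to the cubes containing $B$ is at most $1/K$ somewhere on $W$. So $N-1$ applications of Lemma~\ref{lem:sublevel} give
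\[
\norm{\psi_Bh_B}_p\lesssim K^{\Gamma-c}\Big(\sum_{W\in\calP(1/K)}\norm{\psi_Bf_W}_p^q\Big)^{1/q}.
\]
Take the $\ell^p$ norm in $B$. By Minkowski's inequality, the bound $\sum_B|\psi_B|^p\lesssim1$, and \eqref{eq:rescale}, the result is
\[
\lesssim K^{\Gamma-c}\Big(\sum_{W\in\calP(1/K)}\norm{f_W}_p^q\Big)^{1/q}\le K^{\Gamma-c}D(K\delta).
\]

\emph{Proof of \eqref{eq:step}.}
Let $B'\in\calB_{k+1}$ and $J\in\calP(1/R_k)$. By \eqref{eq:slack} and $R_{k+1}=R_k^2$, the Schwartz function $g=\Psi_{B'}f_J$ has Fourier support in $\calU_J$. For $B\in\calB_k$ inside $B'$ we have $\Psi_Bf_J=\psi_Bg$. If $J$ is good for $B$, then $J$ is good for $B'$ and $KP_B>1$ on $J$. Since $u_B=w_Bu_{B'}$, Proposition~\ref{prop:inflation} gives
\[
S_k^2\lesssim KR_k^\kappa\sum_{B'\in\calB_{k+1}}\ \sum_{\substack{J\in\calP(1/R_k)\\ J\text{ good for }B'}}\Big(u_{B'}^a\norm{\Psi_{B'}f_J}_2\Big)\Big((u_{B'}|B'|)^a\norm{\Psi_{B'}f_J}_p\Big).
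\]
Apply the Cauchy--Schwarz inequality to the double sum. By \eqref{eq:orth} at level $k+1$, the squares of the first factors sum to $O(S_{k+1}^2)$. By \eqref{eq:holder}, the squares of the second factors sum to at most
\[
\sum_{J\in\calP(1/R_k)}\Big(\sum_{B'\in\calB_{k+1}}\norm{\Psi_{B'}f_J}_p^p\Big)^{2/p}\lesssim\sum_{J\in\calP(1/R_k)}\norm{f_J}_p^2 .
\]
In view of \eqref{eq:E}, we obtain $S_k^2\lesssim KE_kS_{k+1}$.

\emph{Proof of \eqref{eq:last}.}
H\"older's inequality gives $\norm{\psi_Bf_J}_2^2\lesssim|B|^{2a}(\int|\psi_B|^2|f_J|^p)^{2/p}$. By \eqref{eq:holder} and $\sum_{B\in\calB_N}|\psi_B|^2\lesssim1$, it follows that $S_N^2\lesssim\sum_{J\in\calP(1/R_N)}\norm{f_J}_p^2$. Now use \eqref{eq:E} and $\kappa\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\beta=\Gamma-c/2$, so that $\gamma<\beta<\Gamma$. Choose $N\ge2$ with $(N+1)(\beta-\gamma)\ge m+2$, and let $C_N$ be the implicit constant in \eqref{eq:recursion}. Then choose $K$ so large that $C_N(K^{-c/2}+K^{-1})\le1$. Finally, choose $C$ such that
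\begin{equation}\label{eq:better}
D(\delta)\le C\delta^{-\beta}
\end{equation}
for the finitely many dyadic $\delta\in[1/R_N,1]$.

Let $\delta<1/R_N$, and suppose that \eqref{eq:better} holds at all larger scales. Since $\sum_k\theta_k=1$ and $\prod_kR_k^{\theta_k}=K^{N+1}$, Proposition~\ref{prop:recursion} gives
\[
D(\delta)\le C_N\big(K^{-c/2}+K^{m+1-(N+1)(\beta-\gamma)}\big)\,C\delta^{-\beta}\le C\delta^{-\beta}.
\]
So \eqref{eq:better} holds for all dyadic $\delta\le1$, which contradicts the minimality of $\Gamma$. Therefore $\Gamma\le\gamma$, and the induction on $d$ is complete.\qed

\section{Lower bounds}\label{sec:lower}

We show that $\Gamma_{q,p}(\bq)\ge\gamma_{q,p}(\bq)$, which completes the proof of \eqref{eq:main}. Fix $U\le H\le\R^d$ and write
\[
h=\dim H,\qquad k=\dim U,\qquad r=\dim\bq(H,U).
\]
By affine invariance we may work over $[-\frac12,\frac12]^d$ in place of $[0,1]^d$. Let $\delta$ be small, and let $\Xi$ be a $\delta$-separated set of $\sim\delta^{k-h}$ points $\zeta\in H\cap U^\perp$ with $|\zeta|\le1/5$. Let $\nu$ be the uniform probability measure on $\{u\in U:|u|\le1/5\}$. For $(x,y)\in\R^d\times\R^n$ put
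\[
F_\zeta(x,y)=\psi(\delta^2x,\delta^2y)\int e\big(x\cdot(\zeta+u)+y\cdot\bq(\zeta+u)\big)\,d\nu(u),\qquad f=\sum_{\zeta\in\Xi}\pm F_\zeta ,
\]
with signs to be chosen. Inserting $\one_\Box(\zeta+u)$ in the integrals gives a decomposition $f=\sum_\Box f_\Box$ over dyadic cubes of side length $\delta$. By \eqref{eq:slack}, $\supp\widehat{f_\Box}\subset\calU_\Box$. Only the $O(\delta^{-h})$ cubes that meet $H$ contribute.

Each cube $\Box$ meets $O(1)$ of the planes $\zeta+U$. So $\widehat{f_\Box}$ is the convolution of $\delta^{-2m}\widehat\psi(\delta^{-2}\,\cdot)$ with a signed measure whose variation is $O(\delta^k)$ in total and $O(\delta^{2k})$ on any ball of radius $\delta^2$. Thus $\norm{\widehat{f_\Box}}_1\lesssim\delta^k$ and $\norm{\widehat{f_\Box}}_\infty\lesssim\delta^{2k-2m}$. By the Hausdorff--Young inequality, $\norm{f_\Box}_p\le\norm{\widehat{f_\Box}}_1^{1-1/p}\norm{\widehat{f_\Box}}_\infty^{1/p}$, and hence
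\begin{equation}\label{eq:pieces}
\Big(\sum_\Box\norm{f_\Box}_p^q\Big)^{1/q}\lesssim\delta^{-h/q}\,\delta^{k+(k-2m)/p}.
\end{equation}

Let $\Omega$ be the set of points with $|(x,y)|\le\delta^{-2}$ for which the orthogonal projections of $x$ to $U$ and of $y$ to $\bq(H,U)$ have length at most a small constant $c_1$. Then $|\Omega|\sim\delta^{-2(m-k-r)}$. On $\Omega$, the phase in $F_\zeta$ differs from its value at $u=0$ by
\[
x\cdot u+y\cdot\bq(2\zeta+u,u)=O(c_1),
\]
so $|F_\zeta|\gtrsim1$ there. For independent random signs, $\mathbb E|f|^p\ge(\mathbb E|f|^2)^{p/2}\gtrsim|\Xi|^{p/2}$ on $\Omega$. Some choice of signs therefore has
\[
\norm f_p\gtrsim\delta^{(k-h)/2}\,\delta^{-2(m-k-r)/p}.
\]
Dividing by \eqref{eq:pieces}, we conclude that
\[
\Gamma_{q,p}(\bq)\ge\big(\tfrac12-\tfrac1q\big)h+\big(\tfrac12-\tfrac1p\big)k-\tfrac{2r}p ,
\]
which is the term of \eqref{eq:gamma} that belongs to the pair $U\le H$.

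\section{The range \texorpdfstring{$q>p$}{q>p}}\label{sec:qp}

Let $2\le p<q\le\infty$. H\"older's inequality gives $\Dec_{q,p}(\bq,\delta)\le\delta^{-d(1/p-1/q)}\Dec_{p,p}(\bq,\delta)$, which is the upper bound in \eqref{eq:main2}.

For the lower bound, let $\delta\le1/2$. By rescaling, there is a function $f=\sum_{\Box\in\calP(\delta)}f_\Box$ as in \eqref{eq:dec}, with $f_\Box=0$ for every cube not contained in $[0,\frac12]^d$, such that
\[
\sum_\Box\norm{f_\Box}_p^p=1,\qquad\norm f_p\ge\tfrac12\Dec_{p,p}(\bq,2\delta).
\]
For each of the $(2\delta)^{-d}$ points $v\in\delta\Z^d\cap[0,\frac12)^d$, let $T_v$ be the operator that moves the Fourier transform by the volume-preserving map $\calA_{v+[0,1)^d}$ and then translates the function by a vector $z_v\in\R^m$. It is an isometry of $L^p$, and it turns Fourier support in $\calU_\Box$ into Fourier support in $\calU_{\Box+v}$. So the functions $F_\Box=\sum_vT_vf_{\Box-v}$, $\Box\in\calP(\delta)$, may be used in \eqref{eq:dec}, and their sum is $\sum_vT_vf$. As the mutual distances of the $z_v$ tend to infinity,
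\[
\Big\|\sum_\Box F_\Box\Big\|_p^p\to(2\delta)^{-d}\norm f_p^p,\qquad\norm{F_\Box}_p^p\to\sum_v\norm{f_{\Box-v}}_p^p\le1 .
\]
Hence $\Dec_{q,p}(\bq,\delta)\gtrsim\delta^{-d(1/p-1/q)}\Dec_{p,p}(\bq,2\delta)$. This proves \eqref{eq:main2} and completes the proof of Theorem~\ref{thm:main}.

\end{document}
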